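\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Derived Equivalences of Posets via Cones]
{On Derived Equivalences of Finite Posets via Mapping Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}
\newcommand{\bU}{\overline{U}}
\newcommand{\wtP}{\widetilde{P}}
\newcommand{\wtI}{\widetilde{I}}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
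By a theorem of Ladkani, the lexicographic sums of a family of finite
posets along a bipartite graph and along its opposite have equivalent
bounded derived categories of sheaves of finite dimensional vector
spaces.

We give a short proof that uses only the basic properties of mapping
cones. We move the points of the upper part of the poset to the bottom
one at a time. Each move is a single cone, and its inverse is another
one. No resolutions, no computations of morphism spaces and no tilting
theory are needed.

The same proof applies to sheaves with values in any abelian category.
It also yields Ladkani's more general equivalence attached to an
arbitrary closed subset of a poset.
\end{abstract}

\maketitle

\section{Introduction}

A finite partially ordered set (\emph{poset}) is determined by its
category of sheaves of vector spaces, but not by the derived category of
that category. It is therefore of interest to find operations on posets
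that leave the derived category unchanged. One such operation was found
by Ladkani~\cite[Theorem~4.14]{Ladkani08}: in a lexicographic sum of
posets along a bipartite graph, the graph may be replaced by its
opposite. In particular, the two terms of an ordinal sum may be
interchanged.

The original proof constructs a strongly exceptional collection,
determines its endomorphism algebra and applies a theorem of
Bondal~\cite{Bondal90}. The result was later extended to triangular
matrix rings~\cite{Ladkani11} by means of Rickard's
theorem~\cite{Rickard89}. It can also be deduced from Happel's theorem on
repetitive algebras~\cite[(II.4.9)]{Happel88},
see~\cite[\S5.1]{Ladkani11}. Jasso~\cite{Jasso24}, building
on~\cite{DJW21}, gave a proof free of computations, valid for ring
spectra, within the theory of presentable stable $\infty$-categories.
Each of these arguments rests on a substantial general theorem or theory.

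For posets none of this is necessary. We place the two posets inside one
finite set with a non-transitive relation, and write down the equivalence
and its inverse as iterated cones of diagrams over that set. The only
homological input is the long exact sequence of cohomology. As a result,
the coefficients may lie in any abelian category, so the equivalence is
\emph{universal} in the sense of~\cite{Ladkani07}. It is remarked
in~\cite[\S1.2]{Ladkani07} that the proof by tilting does not directly
give this, even for ordinal sums.

The ingredients have a history. Over a field, our auxiliary set describes
a finite piece of the repetitive algebra of Hughes and
Waschb\"usch~\cite{HW83}, and moving one point corresponds to their
reflection of an algebra, see also~\cite{TW86}. Cones of evaluation maps,
and the way two such cones cancel, are familiar from
mutations~\cite{Bondal90} and twist functors~\cite{RZ03,ST01}. The
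closest precedents are two further papers of Ladkani.
In~\cite{Ladkani07}, explicit cones give universal equivalences for a
different family of pairs of posets. In~\cite{Ladkani09}, cones of
evaluation maps over a trivial extension are composed along a linear
order to factor the Serre functor. Our contribution is the observation
that, over the auxiliary set, these cones prove the whole theorem by
themselves.

Section~2 fixes the terminology for diagrams. In Section~3 we construct
the equivalence attached to a closed subset of a poset. In Section~4 we
specialize it to lexicographic sums, and then recover the algebra and the
exceptional collection of~\cite{Ladkani08}. No result of the papers
mentioned above is used in the proofs.

\section{Preliminaries}

\subsection{Diagrams}
We fix an abelian category $\cA$. All posets are finite.

\begin{defn}
Let $W$ be a finite set with a reflexive, not necessarily transitive,
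relation $\preceq$. A \emph{diagram} $F$ over $W$ consists of objects
$F(a)$ of $\cA$ and morphisms $F_{ab} : F(a) \to F(b)$, for $a, b \in W$,
such that $F_{aa} = \id$ and
\begin{equation}
\label{e:diagram}
F_{ab} = 0 \ \text{ if } a \not\preceq b, \qquad
F_{bc} F_{ab} = F_{ac} \ \text{ if } a \preceq b \preceq c .
\end{equation}
A morphism $f : F \to G$ is a family $f_a : F(a) \to G(a)$ with
$f_b F_{ab} = G_{ab} f_a$ for all $a \preceq b$.
\end{defn}

Diagrams form an abelian category $\cA^W$, in which kernels and cokernels
are taken pointwise. If $W$ is a poset, they are the usual commutative
diagrams, that is, the \emph{sheaves} over $W$ with values in $\cA$.

A subset $Z \subseteq W$ is \emph{open} if $a \in Z$ and $a \preceq b$
imply $b \in Z$, and \emph{closed} if its complement is open. It is
\emph{convex} if $a \preceq b \preceq c$ and $a, c \in Z$ imply
$b \in Z$. Open subsets and closed subsets are convex. A diagram over a
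convex subset $Z$ extends by zero to a diagram over $W$, since the
identity $F_{bc} F_{ab} = F_{ac}$ is trivial unless $a, c \in Z$.

\subsection{Derived categories}
We write $\cD(W)$ for the bounded derived category of $\cA^W$. Everything
in Sections~2, 3 and~4.1 holds word for word for the unbounded derived
category as well. A complex of diagrams $K$ is \emph{acyclic at $a$} if
the complex $K(a)$ is acyclic.

\begin{lemma}
\label{l:support}
Let $Z \subseteq W$ be open or closed. Extension by zero is an
equivalence from $\cD(Z)$ to the full subcategory of $\cD(W)$ formed by
the complexes that are acyclic at all points outside $Z$.
\end{lemma}
\begin{proof}
Extension $e$ and restriction $r$ are exact, and $re$ is the identity.
There is a natural inclusion $erK \to K$ if $Z$ is open, and a natural
projection $K \to erK$ if $Z$ is closed. Both are the identity on $Z$, so
they are quasi-isomorphisms when $K$ is acyclic outside $Z$.
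\end{proof}

We recall a standard fact about cones. Let $\theta : G \to H$ be a
morphism between exact endofunctors of an abelian category. The functor
$K \mapsto \Cone(\theta_K)$ on complexes has terms
$GK^{i+1} \oplus HK^i$, so it preserves short exact sequences. It
preserves quasi-isomorphisms by the five lemma, and it commutes with
shifts and mapping cones up to the usual signs. Hence it induces a
triangulated endofunctor of the derived category.

\section{Derived equivalences via cones}

\subsection{Doubling an open subset}
Let $X$ be a poset, $Y \subseteq X$ a closed subset and
$U = X \setminus Y$. Take a new copy $\bU = \{\bu \,:\, u \in U\}$ of the
poset $U$ and set $W = \bU \sqcup X$. Let $\preceq$ be the given order on
each of $\bU$ and $X$, with the additional relations
\[
\bu \preceq x \Longleftrightarrow x \leq u \qquad (u \in U,\ x \in X)
\]
and no others. Then $X = W \setminus \bU$ is open in $W$, while
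\[
X' = W \setminus U = \bU \sqcup Y
\]
is closed in $W$. Our aim is to show that $\cD(X') \simeq \cD(X)$.

For $u \in U$ put
\[
W_u = \{ \bv \,:\, v \in U,\ v \geq u \} \cup
\{ x \in X \,:\, x \leq u \} .
\]
The proof rests on the fact, read off from the definition of $\preceq$,
that
\begin{equation}
\label{e:key}
\{ w \in W \,:\, \bu \preceq w \} = W_u = \{ w \in W \,:\, w \preceq u \} .
\end{equation}

\begin{lemma}
\label{l:convex}
The set $W_u$ is convex, and $\preceq$ is a partial order on it.
\end{lemma}
\begin{proof}
Let $a \preceq b \preceq c$ with $a, c \in W_u$. If $b \in X$, then
$c \in X$ and $b \leq c \leq u$. If $b \in \bU$, then $a \in \bU$ and
$\bu \preceq a \preceq b$ in the poset $\bU$. In both cases $b \in W_u$.
Finally, $x \leq u \leq v$ implies $\bv \preceq x$, so $W_u$ consists of
the poset $W_u \cap \bU$ placed entirely below the poset $W_u \cap X$.
\end{proof}

For $M \in \cA$ we may therefore form the constant diagram over $W_u$
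with value $M$ and extend it by zero to $W$. This defines an exact
functor $E_u : \cA \to \cA^W$.

\subsection{Moving one point}
Fix $u \in U$. For a diagram $F$ over $W$ there are natural morphisms
\[
\eps_F : E_u(F(\bu)) \to F, \qquad \eta_F : F \to E_u(F(u)),
\]
whose components at $w \in W_u$ are $F_{\bu w}$ and $F_{wu}$,
respectively. To see that they are morphisms, let $a \preceq b$ and
use~\eqref{e:diagram} and~\eqref{e:key}. For $\eps_F$ only the case
$a \in W_u$ needs checking, and then $F_{ab} F_{\bu a} = F_{\bu b}$,
which is zero if $b \notin W_u$. For $\eta_F$ only the case $b \in W_u$
needs checking, and then $F_{bu} F_{ab} = F_{au}$, which is zero if
$a \notin W_u$.

For a complex $K$ of diagrams over $W$, define
\[
R_u^+ K = \Cone(\eps_K), \qquad R_u^- K = \Cone(\eta_K)[-1] .
\]
These are triangulated endofunctors of $\cD(W)$. They come with natural
short exact sequences of complexes
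\begin{gather}
\label{e:plus}
0 \to K \to R_u^+ K \to E_u(K(\bu)[1]) \to 0 , \\
\label{e:minus}
0 \to E_u(K(u)[-1]) \to R_u^- K \to K \to 0 .
\end{gather}

\begin{lemma}
\label{l:move}
Let $K$ be a complex of diagrams over $W$.
\begin{enumerate}
\item[(a)]
$R_u^+ K$ is acyclic at $\bu$, and $R_u^- K$ is acyclic at $u$. Both
agree with $K$ at all points outside $W_u$.
\item[(b)]
In $\cD(W)$ there are natural isomorphisms $R_u^- R_u^+ K \simeq K$ for
$K$ acyclic at $u$, and $R_u^+ R_u^- K \simeq K$ for $K$ acyclic at
$\bu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\eps_K$ is the identity at $\bu$, the map $\eta_K$ is the
identity at $u$, and $E_u$ takes the value zero outside $W_u$. This
gives~(a).

For any complex $M$ over $\cA$, both $\eps_{E_u M}$ and $\eta_{E_u M}$
are identity maps, so $R_u^+ E_u M$ and $R_u^- E_u M$ are acyclic. Apply
$R_u^-$ to~\eqref{e:plus} and $R_u^+$ to~\eqref{e:minus}. We find that
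the right-hand arrows in
\[
K \longleftarrow R_u^- K \longrightarrow R_u^- R_u^+ K , \qquad
K \longrightarrow R_u^+ K \longleftarrow R_u^+ R_u^- K
\]
are quasi-isomorphisms for every $K$. By~\eqref{e:minus},
$R_u^- K \to K$ is a quasi-isomorphism when $K(u)$ is acyclic.
By~\eqref{e:plus}, so is $K \to R_u^+ K$ when $K(\bu)$ is acyclic.
\end{proof}

\subsection{Moving all the points}
Number the points of $U$ as $u_1, \dots, u_n$ in such a way that
$u_i \leq u_j$ implies $i \leq j$.

\begin{theorem}
\label{t:closed}
For any abelian category $\cA$, poset $X$ and closed subset
$Y \subseteq X$, the functor $R_{u_n}^+ \cdots R_{u_1}^+$ induces a
triangulated equivalence
\[
\Phi : \cD(X') \xrightarrow{\ \simeq\ } \cD(X) .
\]
\end{theorem}
\begin{proof}
For $0 \leq m \leq n$, let $\cD_m$ be the full triangulated subcategory
of $\cD(W)$ formed by the complexes that are acyclic at the points
\[
\bu_1, \dots, \bu_m, \ u_{m+1}, \dots, u_n .
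\]
By Lemma~\ref{l:support}, $\cD_0 \simeq \cD(X')$ and
$\cD_n \simeq \cD(X)$.

Let $1 \leq m \leq n$. The list for $\cD_m$ is obtained from the list for
$\cD_{m-1}$ by replacing $u_m$ with $\bu_m$. The points common to both
lists are the $\bu_i$ with $i < m$ and the $u_j$ with $j > m$. By the
choice of numbering, none of them lies in $W_{u_m}$. Hence, by
Lemma~\ref{l:move}(a), $R_{u_m}^+$ maps $\cD_{m-1}$ to $\cD_m$ and
$R_{u_m}^-$ maps $\cD_m$ to $\cD_{m-1}$. By Lemma~\ref{l:move}(b), these
two functors are quasi-inverse to each other.
\end{proof}

\begin{example}
Let $X = \{y, u, v\}$ with $y < u$, $y < v$ and $u, v$ incomparable, and
let $Y = \{y\}$. Take $u_1 = u$, $u_2 = v$. The complexes in $\cD_0$,
$\cD_1$ and $\cD_2$ are acyclic outside
\[
\bu \to y \leftarrow \bv , \qquad \bv \to y \to u , \qquad
v \leftarrow y \to u ,
\]
respectively. The composition of the two arrows in the middle picture is
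zero, because $\bv \not\preceq u$. Thus the intermediate steps may leave
the class of posets even when $X$ and $X'$ are both posets. This is why
we allow non-transitive relations.
\end{example}

\section{Applications}

\subsection{Lexicographic sums along bipartite graphs}

\begin{defn}
Given a poset $S$ and a family of posets $\fX = \{X_s\}_{s \in S}$, the
\emph{lexicographic sum} $\oplus_S \fX$ is the disjoint union of the
$X_s$, ordered as follows. Each $X_s$ keeps its own order, and for
$s \neq t$ a point of $X_s$ lies below a point of $X_t$ exactly when
$s < t$.

We call $S$ a \emph{bipartite graph} if it has a partition
$S = S_0 \sqcup S_1$ such that every strict relation $s < t$ has
$s \in S_0$ and $t \in S_1$. The set $S$ with the reversed order is
denoted by $S^{op}$.
\end{defn}

When $\cA$ is the category of finite dimensional vector spaces over a
field, the next statement is~\cite[Theorem~4.14]{Ladkani08}.

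\begin{theorem}
\label{t:bipartite}
Let $S$ be a bipartite graph and $\fX = \{X_s\}_{s \in S}$ a family of
posets. For any abelian category $\cA$, the categories
$\cD(\oplus_S \fX)$ and $\cD(\oplus_{S^{op}} \fX)$ are equivalent as
triangulated categories.
\end{theorem}
\begin{proof}
Let $X = \oplus_S \fX$. Let $Y$ be the union of the $X_s$ with
$s \in S_0$, which is closed, so that $U$ is the union of the $X_t$ with
$t \in S_1$. We claim that the bijection $X' \to \oplus_{S^{op}} \fX$
given by $y \mapsto y$, $\bu \mapsto u$ identifies $\preceq$ with the
order.

There are no strict relations within $S_0$ or within $S_1$, so reversing
$S$ changes neither the order on $Y$ nor the order on $U$. On neither
side does a point of $Y$ precede a point outside $Y$. Finally, for
$y \in X_s \subseteq Y$ and $u \in X_t \subseteq U$,
\[
\bu \preceq y \iff y \leq u \text{ in } X \iff s < t \text{ in } S
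\iff u \leq y \text{ in } \oplus_{S^{op}} \fX .
\]
This proves the claim, and Theorem~\ref{t:closed} applies.
\end{proof}

Taking for $S$ a chain with two elements, we obtain the following
statement on ordinal sums.

\begin{cor}
For any posets $X_1$, $X_2$ and any abelian category $\cA$, we have
$\cD(X_1 \oplus X_2) \simeq \cD(X_2 \oplus X_1)$.
\end{cor}

\subsection{The algebra $A_Y$ and the exceptional collection}
The proof of the main theorem is now complete. We close by showing that
Theorem~\ref{t:closed} also contains the results of~\cite[\S4]{Ladkani08}
on an arbitrary closed subset $Y \subseteq X$. From now on, $\cA$ is the
category of finite dimensional vector spaces over a field $k$.

Let $A_Y$ be the $k$-algebra with basis $e_{ab}$, for $a \preceq b$ in
$X'$, in which $e_{ab} e_{bc} = e_{ac}$ if $a \preceq c$, and all other
products of basis elements vanish. This is the multiplication table
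of~\cite[Proposition~4.7]{Ladkani08}. It is associative: if
$a \preceq b \preceq c \preceq d$ and $a \preceq d$, then the four points
lie in the poset $Y$ when $a \in Y$, and in the poset $W_u$ when
$a = \bu$, so that $a \preceq c$ and $b \preceq d$.
By~\eqref{e:diagram}, the functor $F \mapsto \bigoplus_a F(a)$, with
$e_{ab}$ acting through $F_{ab}$, identifies diagrams over $X'$ with
finite dimensional right $A_Y$-modules. Theorem~\ref{t:closed} thus gives
the following, which is~\cite[Corollary~4.6]{Ladkani08}.

\begin{cor}
$\cD(X)$ is equivalent to the bounded derived category of finite
dimensional right $A_Y$-modules.
\end{cor}

For $y \in Y$ and $u \in U$, let $\wtP_y$ and $\wtI_u$ be the extensions
by zero of the constant diagrams with value $k$ over
$\{z \in Y \,:\, z \geq y\}$ and $\{v \in U \,:\, v \leq u\}$,
respectively. Write $Q_a = e_{aa} A_Y$, $a \in X'$, for the
indecomposable projective $A_Y$-modules.

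\begin{prop}
$\Phi(Q_y) \simeq \wtP_y$ and $\Phi(Q_{\bu}) \simeq \wtI_u[1]$.
\end{prop}
\begin{proof}
We regard all these objects as diagrams over $W$. A diagram that vanishes
at $\bv$ is left unchanged by $R_v^+$. Hence $R = R_{u_n}^+ \cdots
R_{u_1}^+$ fixes $Q_y = \wtP_y$ and $\wtI_u$. By~\eqref{e:key} there is
an exact sequence
\[
0 \to \wtI_u \to E_u k \to Q_{\bu} \to 0 .
\]
If $u = u_m$, then $E_u k$ is left unchanged by $R_{u_i}^+$ for $i < m$
and is made acyclic by $R_{u_m}^+$. So $R E_u k$ is acyclic, and
$R Q_{\bu} \simeq R \wtI_u[1] = \wtI_u[1]$.
\end{proof}

The relation $\preceq$ on $X'$ is contained in a linear order. Hence
$A_Y$ has finite global dimension, and the $Q_a$ form a strongly
exceptional collection that generates its bounded derived category.
Applying $\Phi$, we conclude that the objects $\wtP_y$ and $\wtI_u[1]$
form a generating strongly exceptional collection in $\cD(X)$ with
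endomorphism algebra $A_Y$. These are Propositions~4.5 and~4.7
of~\cite{Ladkani08}.

\begin{thebibliography}{10}

\bibitem{Bondal90}
{\sc Bondal, A.}
\newblock Representation of associative algebras and coherent sheaves.
\newblock {\em Math. USSR Izv. 34}, 1 (1990), 23--42.

\bibitem{DJW21}
{\sc Dyckerhoff, T., Jasso, G., and Walde, T.}
\newblock Generalised {BGP} reflection functors via the {G}rothendieck
  construction.
\newblock arXiv:1901.06993.

\bibitem{Happel88}
{\sc Happel, D.}
\newblock {\em Triangulated categories in the representation theory of
  finite-dimensional algebras}, vol.~119 of {\em London Math. Soc.
  Lecture Note Series}.
\newblock Cambridge University Press, 1988.

\bibitem{HW83}
{\sc Hughes, D., and Waschb\"usch, J.}
\newblock Trivial extensions of tilted algebras.
\newblock {\em Proc. London Math. Soc. (3) 46\/} (1983), 347--364.

\bibitem{Jasso24}
{\sc Jasso, G.}
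\newblock Derived equivalences of upper-triangular ring spectra via lax
  limits.
\newblock {\em C. R. Math. 362\/} (2024), 279--285.

\bibitem{Ladkani08}
{\sc Ladkani, S.}
\newblock On derived equivalences of categories of sheaves over finite
  posets.
\newblock {\em J. Pure Appl. Algebra 212\/} (2008), 435--451.
\newblock arXiv:math/0610685.

\bibitem{Ladkani07}
{\sc Ladkani, S.}
\newblock Universal derived equivalences of posets.
\newblock arXiv:0705.0946.

\bibitem{Ladkani09}
{\sc Ladkani, S.}
\newblock Categorification of a linear algebra identity and factorization
  of {S}erre functors.
\newblock arXiv:0908.1218.

\bibitem{Ladkani11}
{\sc Ladkani, S.}
\newblock Derived equivalences of triangular matrix rings arising from
  extensions of tilting modules.
\newblock {\em Algebr. Represent. Theory 14\/} (2011), 57--74.
\newblock arXiv:math/0702060.

\bibitem{Rickard89}
{\sc Rickard, J.}
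\newblock Morita theory for derived categories.
\newblock {\em J. London Math. Soc. (2) 39}, 3 (1989), 436--456.

\bibitem{RZ03}
{\sc Rouquier, R., and Zimmermann, A.}
\newblock Picard groups for derived module categories.
\newblock {\em Proc. London Math. Soc. (3) 87\/} (2003), 197--225.

\bibitem{ST01}
{\sc Seidel, P., and Thomas, R.}
\newblock Braid group actions on derived categories of coherent sheaves.
\newblock {\em Duke Math. J. 108\/} (2001), 37--108.

\bibitem{TW86}
{\sc Tachikawa, H., and Wakamatsu, T.}
\newblock Applications of reflection functors for self-injective algebras.
\newblock In {\em Representation theory, I (Ottawa, 1984)}, vol.~1177 of
  {\em Lecture Notes in Math.} Springer, 1986, pp.~308--327.

\end{thebibliography}

\end{document}
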